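\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf A Single Stable Scalar Field Model for Modified Holographic
Dark Energy in Kaluza-Klein Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We reconstruct modified holographic dark energy with the cutoff
$L^{-2}=\mu H^2+\lambda\dot H$ in a flat Kaluza-Klein universe containing
dust. The usual reconstruction gives a different Lagrangian for each
expansion history. We show that, unless $\mu=2\lambda$, its quintessence,
tachyon, K-essence and dilaton fields cannot stably reproduce any complete
history with dust. We then construct one covariant scalar field action all
of whose flat cosmological solutions obey the holographic law. They include
the known dust-free solution and every history whose dust density at some
time exceeds an arbitrarily small threshold. At all epochs, phantom ones
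included, there is no short-wavelength ghost and the perturbations satisfy
an energy estimate uniform in the wave number. The construction works for
$\mu<\lambda$, and for $\mu>\lambda$ if the Planck mass of gravitational
waves obeys $M^2<2-2\lambda/\mu$. This bound is sharp for the actions
considered. The results extend to any number of dimensions, and the method
applies to other holographic models.
\end{abstract}
\textbf{Keywords:} Kaluza-Klein cosmology; Holographic dark energy;
Scalar field reconstruction; Stability.\\
\textbf{PACS:} 04.50.Cd; 95.36.+x.

\section{Introduction}

Supernova observations show that the cosmic expansion is accelerating
\cite{1}. The component held responsible is called dark energy (DE). Most
DE models specify only its homogeneous density, and a field theory is needed
before their perturbations can be discussed.

Holographic dark energy (HDE) is a model of this kind. Its density is tied
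to an infrared (IR) length $L$ by the requirement that a region should not
outweigh a black hole of the same size \cite{2}. Li \cite{3} took $L$ to be
the future event horizon. Gao et al. \cite{4} used the Ricci scalar, and
Granda and Oliveros \cite{5} the more general local cutoff
$L^{-2}=\mu H^2+\lambda\dot H$, which is still being compared with data
\cite{6}. With this cutoff the Friedmann equation is a differential
equation for $H$. It has a family of solutions, labelled by the matter
abundance and an integration constant.

Scalar fields have often been matched to such solutions \cite{4,7,8};
recent work is described in \cite{9}. In this method one history is chosen
and a potential is fitted to its density and pressure. The potential has to
be changed when the matter abundance changes, so the holographic law is not
a consequence of the field equations. De Felice et al. \cite{10} recently
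obtained regular phantom crossing for a holographically motivated equation
of state in minimally modified gravity, again with a separate potential for
each set of cosmological parameters. For the event horizon cutoff, Li and
Miao \cite{11} found a homogeneous action and Lin \cite{12} a covariant one
with four scalar fields. These give HDE together with dark radiation and do
not cover the local cutoff.

The black hole argument has also been applied in higher dimensions, where
it leads to modified holographic dark energy (MHDE) \cite{13}. Sharif and
Jawad \cite{14} studied MHDE with the Granda-Oliveros cutoff in the flat
Kaluza-Klein (KK) universe without matter. They found its solution, noted
that the adiabatic sound speed signals an instability at early times, and
fitted quintessence, tachyon, K-essence and dilaton fields to that
solution.

In this paper we include dust and replace the fit by a single action from
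which the MHDE law follows, for a full two-parameter family of initial
data. We also determine when this action can be stable throughout the
evolution. Section \textbf{2} describes the MHDE histories and shows why
the four standard fields fail. Section \textbf{3} gives the action, its
perturbations, the sharp bound and the reconstruction. The results are
collected in section \textbf{4}.

\section{Modified Holographic Dark Energy}

We work with $d\geq3$ space dimensions and the metric
\begin{equation}\label{metric}
\dd s^2=-\dd t^2+a^2(t)\,\delta_{ij}\dd x^i\dd x^j .
\end{equation}
The KK universe of \cite{14} has $d=4$ with one compact coordinate. With
$8\pi G=1$, the equations are
\begin{equation}\label{fried}
\frac{d(d-1)}{2}H^2=\rho_\Lambda+\rho_m,\quad
\rho_\Lambda=\frac{C_0}{\mu H^2+\lambda\dot H},\quad
\rho_m\propto a^{-d},
\end{equation}
where $\mu,\lambda,C_0$ are positive ($C_0=3\pi^2$ in \cite{14}). We
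rescale time and densities so that $d(d-1)C_0=2\mu$, and write
\begin{equation*}
m=\rho_m,\quad r=\rho_\Lambda,\quad \rho=r+m,\quad
q=\frac{d-1}{d},\quad n=\frac{4\mu}{d\lambda}.
\end{equation*}
Thus $n=\mu/\lambda$ in the KK universe. Let $\tau=\ln a^d$, up to a
constant, and $D=-\dd/\dd\tau$. Equation (\ref{fried}) becomes
\begin{equation}\label{law}
D\rho=F(\rho,m)\equiv\frac n2\left(\rho-\frac{1}{\rho-m}\right),\quad
Dm=m .
\end{equation}
By a \textit{history} we mean a maximal expanding solution with $r>0$ and
$m\geq0$.

For $m=0$ we have $\rho^2=1+ba^{-dn}$, and $b>0$ gives the solution of
\cite{14}. Its adiabatic sound speed is
$\upsilon_s^2=\frac n2-1+\frac{n}{2\rho^2}$, which is negative at early
times if $n<2$. In general,
\begin{equation}\label{req}
\frac{\dd r}{\dd\tau}=-\frac n2\left(1+\frac1r\right)(r-1)
+\left(1-\frac n2\right)m .
\end{equation}
Towards the future $r$ reaches neither zero nor infinity. Since the damping
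coefficient exceeds $n/2$ and $m\propto e^{-\tau}$, we have $r\to1$
exponentially. Every history therefore ends in de Sitter expansion. Towards
the past, $D\rho<n\rho/2$, so a history can stop at a nonzero $a$ only by
reaching $r=0$.

Next we show that \textit{for $n\neq2$ every history with dust has a
phantom epoch}. Since $\rho_\Lambda+p_\Lambda=-\dd r/\dd\tau$, suppose on
the contrary that $r$ never increases. Then $r\geq1$ and the history exists
for all $\tau$. Equation (\ref{req}) gives
\begin{equation*}
\frac{\dd}{\dd\tau}\left[e^{n\tau/2}(r-1)\right]\leq
\left(1-\frac n2\right)me^{n\tau/2}\leq
\frac{\dd}{\dd\tau}\left[e^{n\tau/2}r\right].
\end{equation*}
If $n>2$, the middle expression is negative and not integrable at
$+\infty$, so $r$ falls below one. If $n<2$, it is positive and not
integrable at $-\infty$, so $r$ is negative in the past. Both conclusions
are contradictions. The second inequality holds on every history, so for
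$n<2$ each history with dust starts from $r=0$ at a nonzero scale factor.

The four models used in \cite{14} have minimally coupled Lagrangians
$\mathcal L(\phi,X)$ with $X=\dot\phi^2/2$. For these,
$\rho_\phi+p_\phi=2X\mathcal L_X$ and
$c_s^2=\mathcal L_X/\partial_X\rho_\phi$. In a phantom epoch either
$\partial_X\rho_\phi<0$, which is a ghost, or $c_s^2<0$ \cite{15}. Hence,
for $n\neq2$, no such model stably reproduces even one complete history
with dust. For $n=2$, Eq.(\ref{law}) gives $p_\Lambda=-1/\rho_\Lambda$,
which is the Chaplygin gas \cite{16}.

\section{Correspondence of MHDE with a Single Scalar Field Model}

Let $\phi$ have a timelike gradient, and put
$|\nabla\phi|=\sqrt{-\nabla_\alpha\phi\nabla^\alpha\phi}$,
$u_\alpha=-\nabla_\alpha\phi/|\nabla\phi|$ and
$K=\nabla_\alpha u^\alpha$. We consider
\begin{equation}\label{action}
S=\int\dd^{d+1}x\sqrt{-g}\left[\frac{M^2}{2}R+\frac Q2K^2-PK
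+J|\nabla\phi|+\Phi(P,J)\right]+S_m .
\end{equation}
Here $P$ and $J$ are auxiliary fields, $Q=qM^2$, and $S_m$ describes
minimally coupled dust. The constant $M$ is the Planck mass of
gravitational waves in the units of Eq.(\ref{fried}). The function $\Phi$
is smooth, with $\Phi_P>0$ and $\Phi_J<0$. We also define
\begin{equation}\label{U}
U(P,J)=\frac{P^2}{2Q}-\Phi(P,J).
\end{equation}
When $U$ depends only on $J$, the action reduces to Einstein gravity with
purely kinetic K-essence. In general it belongs to spatially covariant
gravity \cite{17}. A similar auxiliary field for $K$ is used in \cite{18},
and a fluid whose energy depends on its expansion appears in \cite{19}.

We call the model \textit{stable} on a solution if the Hessian of $U$ is
positive definite along it. Section \textbf{3.2} derives what this implies
for the perturbations. Our main result is as follows.

\medskip\noindent
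\textbf{(i)} \textit{Let $n<1$, or let $n>1$ and $M^2<2-2/n$. For every
$\epsilon>0$ there is a function $\Phi$ such that every solution of
(\ref{action}) of the form (\ref{metric}), with homogeneous fields and
$m\geq0$, is an MHDE history. These solutions include, over their whole
duration, the dust-free history with $b>0$ and every history on which $m$
exceeds $\epsilon$ at some time. The model is stable on all of them.}

\medskip\noindent
\textbf{(ii)} \textit{Let $n=1$, or let $n>1$ and $M^2>2-2/n$. If the
homogeneous solutions of (\ref{action}) with dust obey Eq.(\ref{law}), then
the Hessian of $U$ has a negative eigenvalue at late times on each such
solution that extends to $a\to\infty$.}

\subsection{Background Equations}

We choose the surfaces of constant $\phi$ as time slices, with lapse $N$,
shift $N^i$, metric $\gamma_{ij}$ and shear $\sigma_{ij}$. Up to total
derivatives, the Lagrangian without the dust is
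\begin{equation}\label{adm}
\sqrt\gamma\left[\dot P-N^i\partial_iP+J\dot\phi+N\Phi
+\frac{M^2N}{2}\left(\sigma_{ij}\sigma^{ij}+{}^{(d)}\!R\right)\right].
\end{equation}
On the metric (\ref{metric}) we have $K=d\,H$ and $\rho=qK^2/2$. Put
$\eta=\dot\phi$. Variation of $N,P,J,\phi$ and $a$ gives, in this order,
\begin{equation}\label{bg}
\Phi=m,\quad \Phi_P=K,\quad \Phi_J=-\eta,\quad
J\propto a^{-d},\quad \dot P=-m-\eta J .
\end{equation}
The last equation follows by differentiating the first.

Since $\Phi_P>0$, we can use $(m,J)$ as local coordinates. Both scale as
$a^{-d}$, so the solutions are the rays $m/J=\text{constant}$, and
$D=m\partial_m+J\partial_J$. Consequently, all solutions obey the
holographic law exactly when $\rho=q\Phi_P^2/2$ satisfies
\begin{equation}\label{pde}
m\rho_{,m}+J\rho_{,J}=F(\rho,m).
\end{equation}

Conversely, let $\rho(m,J)>0$ solve Eq.(\ref{pde}) on a domain whose
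sections of constant $J$ are intervals containing $m=0$. Set
$h=1/K=\sqrt{q/(2\rho)}$ and
\begin{equation}\label{P}
P(m,J)=g(J)+\Pi(m,J),\quad \Pi=\int_0^m h(m',J)\,\dd m',
\end{equation}
where $g$ is arbitrary. As $P_{,m}=h>0$, this can be inverted to give
$m=\Phi(P,J)$, with $\Phi_P=K$ and $\eta=KP_{,J}$. It remains to choose
$\rho$ and $g$ so that $\eta>0$ and the model is stable.

\subsection{Linear Perturbations}

Tensor and vector perturbations enter Eq.(\ref{adm}) only through the
shear and curvature terms. They behave as in Einstein gravity with Planck
mass $M$. In particular, gravitons have positive energy and unit speed.

For the dust we take the Lagrangian
$-\frac12\sqrt{-g}\,\rho_m(\nabla_\alpha T\nabla^\alpha T+1)$ \cite{20}.
The scalar perturbations are
\begin{equation*}
N=1+\alpha,\quad N_i=\partial_i\psi,\quad
\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\quad T=t+v,
\end{equation*}
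together with $p=\delta P$, $j=\delta J$ and $\delta m$. For a mode with
wave number $k\neq0$, which includes any momentum along the compact
dimension, let $\kappa=k^2/a^2$ and $\chi=-\kappa\psi$. At second order we
have $\sigma_{ij}\sigma^{ij}=q\chi^2$, and
$N\sqrt\gamma\,{}^{(d)}\!R$ contributes
$a^d(d-1)\kappa[2\alpha\zeta+(d-2)\zeta^2]$. Using Eq.(\ref{bg}) and
integrating by parts, we find
\begin{eqnarray}\nonumber
a^{-d}\mathcal L_2&=&-(p+mv)(d\,\dot\zeta-\chi)+\delta m\,\dot v
+\alpha\,(Kp-\eta j-\delta m+d\,Q\kappa\zeta)\\\label{L2}
&&+\tfrac12\Phi''[p,j]+\tfrac12Q\chi^2
+\tfrac12d(d-2)Q\kappa\zeta^2-\tfrac12m\kappa v^2 .
\end{eqnarray}
Here $\Phi''[p,j]=\Phi_{PP}p^2+2\Phi_{PJ}pj+\Phi_{JJ}j^2$. A term
$\frac12m(\dot v-\alpha)^2$ has been absorbed by a shift of $\delta m$
that vanishes on solutions. On the dust-free history, $v$ and $\delta m$
are omitted.

Write $U_1=U_{PP}p+U_{PJ}j$ and $U_2=U_{PJ}p+U_{JJ}j$. Variation of
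$\chi,\alpha,j,p$ and $\delta m$ gives
\begin{eqnarray}\nonumber
&&Q\chi=-(p+mv),\quad d\,Q\kappa\zeta=\eta j-Kp+\delta m,\quad
\eta\alpha=-U_2,\\\label{cons}
&&\Theta\equiv d\,\dot\zeta-\chi=K\alpha+\delta K,\quad
\dot v=\alpha,
\end{eqnarray}
where $\delta K=p/Q-U_1$. Eliminating $\chi$ and using the second
relation, we obtain the Hamiltonian density
\begin{equation}\label{ham}
\mathcal H=\tfrac12U''[p,j]+\tfrac12m\kappa v^2+\frac{mv(2p+mv)}{2Q}
-\frac{(d-2)(\eta j-Kp+\delta m)^2}{2d\,Q\kappa}.
\end{equation}
The last two terms vanish as $\kappa\to\infty$ at fixed $p,j,\delta m$ and
$\sqrt\kappa\,v$. The final one contains the usual Newtonian binding
energy. The short-wavelength energy is thus the kinetic energy of the dust
plus $\frac12U''[p,j]$.

To obtain the evolution, introduce $V=\kappa v+p/Q$. We find
\begin{eqnarray}\nonumber
\dot p&=&\frac{Q\kappa}{\eta}U_2-Kp-m\alpha-(d-2)Q\kappa\zeta,\\\nonumber
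\frac{\dd j}{\dd t}&=&-\frac{Q\kappa}{\eta}U_1-Kj-J\Theta,\\\nonumber
\delta\dot m&=&-K\delta m-m\Theta-m(V-p/Q),\\\label{evol}
\dot V&=&-2H(V-p/Q)-(Kp+m\alpha)/Q-(d-2)\kappa\zeta .
\end{eqnarray}
The first and third equations come from varying $\zeta$ and $v$, and the
fourth follows from the first and $\dot v=\alpha$. The second is the time
derivative of the second relation in Eq.(\ref{cons}), simplified with
$\dot Kp-\dot\eta j=\dot P\,\delta K+\dot J\eta\alpha$.

By Eq.(\ref{cons}), the quantities $\alpha,\Theta$ and $\kappa\zeta$ are
linear in $(p,j,\delta m)$ with coefficients independent of $k$. Hence $k$
enters Eq.(\ref{evol}) only through the leading terms of the first two
equations. These terms cancel in the time derivative of
\begin{equation*}
\mathcal E=U''[p,j]+\delta m^2+V^2 .
\end{equation*}
If $U''$ is positive definite, it follows that
\begin{equation}\label{energy}
\mathcal E(t_2)\leq\mathcal E(t_1)\exp\int_{t_1}^{t_2}C(t)\,\dd t,
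\end{equation}
where $C(t)$ is continuous and \textit{independent of $k$}. In that case
there is no short-wavelength ghost, no growth rate that increases without
bound with $k$, and no scale at which the constraints are singular. This
covers the whole KK tower. No denominator vanishes at phantom crossing.

At large $k$ the frequency of the scalar mode is given by
\begin{equation}\label{disp}
\Omega^2\simeq\frac{Q^2}{\eta^2}\,\frac{k^4}{a^4}\det U'' .
\end{equation}
This quartic dispersion is the mechanism by which ghost condensates
tolerate phantom behavior \cite{21}. If $U''$ has a negative eigenvalue,
the short-wavelength energy is unbounded below. The mode is then gradient
unstable if $\det U''<0$, and a ghost otherwise.

\subsection{Bound on the Planck Mass}

Let $w=\rho_{,m}=q\Phi_{PP}$, the derivative being taken at fixed $J$.
Then
\begin{equation}\label{UPP}
U_{PP}=\frac{M^{-2}-w}{q}.
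\end{equation}
Differentiating Eq.(\ref{pde}) with respect to $m$ gives, along each ray,
\begin{equation}\label{w}
\frac{\dd w}{\dd\tau}=-Aw+B,\quad
A=\frac n2-1+\frac{n}{2r^2},\quad B=\frac{n}{2r^2}.
\end{equation}
By section \textbf{2}, $A\to n-1$ and $B\to n/2$ exponentially. Therefore,
whatever its initial value,
\begin{equation*}
w\to\frac{n}{2n-2}\quad(n>1),\qquad w\to+\infty\quad(n=1).
\end{equation*}
For $n=1$, and for $n>1$ with $M^2>2-2/n$, Eq.(\ref{UPP}) is eventually
negative. This proves \textbf{(ii)}.

\subsection{Reconstruction of the Action}

We now prove \textbf{(i)}. Let $\mathcal B$ be the Hessian of $U$, written
as a quadratic form in $(\dd m,\dd J)$. Differentiating
$\Phi(P(m,J),J)=m$ twice gives
\begin{equation}\label{B}
\mathcal B=\frac{(\dd P)^2}{Q}+K\,\mathrm{Hess}\,P .
\end{equation}
In particular, strict convexity of $P(m,J)$ is sufficient for stability.

From $\Pi=m\int_0^1h(\sigma m,J)\dd\sigma$ we get
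$D\Pi=\int_0^m(h+Dh)\dd m'$, and similarly for $D^2\Pi$. Also
$\mathrm{Hess}\,P(D,D)=D^2P-DP$ and $\mathrm{Hess}\,P(\partial_m,D)=Dh$.
For $J>0$, in the basis $(\partial_m,D)$ and with $E=K\,DP$,
\begin{eqnarray}\nonumber
\mathcal B(\partial_m,\partial_m)&=&\frac{M^{-2}-w}{2\rho},\qquad
\mathcal B(\partial_m,D)=\frac{M^{-2}E-F}{2\rho},\\\label{Bcomp}
\mathcal B(D,D)&=&\frac{E^2}{2\rho M^2}
+K\left[J^2g''+\int_0^m(D^2h+Dh)\,\dd m'\right].
\end{eqnarray}

\medskip\noindent\textbf{Choice of $\rho$.}
Let $\delta>0$ be small. Choose $0<m_1\leq\delta^2$ with
$(m_1/\epsilon)^n<\delta$, and prescribe
\begin{equation}\label{data}
\rho(m,1)=1+\delta-\frac{2\delta m}{m_1},\quad |m|\leq m_1 .
\end{equation}
We solve Eq.(\ref{pde}) along each ray $m=\xi J$, $|\xi|\leq m_1$, in both
directions for as long as $r>0$. Negative $m$ is included only to make
$m=0$ an interior line.

The ray $\xi=0$ is the dust-free history with $b>0$. Now take a history on
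which $m$ exceeds $\epsilon$. Since $r\leq\rho$, Eq.(\ref{law}) gives
$\dd\rho^2/\dd\tau\geq n(1-\rho^2)$. Hence
$\rho^2\geq1-(m/\epsilon)^n$ for $m\leq\epsilon$. At $m=m_1$ this history
has $\rho>1-\delta$ and lies above the segment (\ref{data}). As $m\to0$ it
has $\rho\to1$ and lies below it. It therefore crosses the segment and
coincides with one of our rays.

At $J=1$ we have $w\leq-2/\delta$. Equation (\ref{w}) gives $Dw<0$
whenever $w=0$, so
\begin{equation}\label{wneg}
w<0\quad\text{for all }J\geq1 .
\end{equation}
Since $F$ decreases with $m$, the comparison principle shows that, for
$J\geq1$, rays with smaller $\xi$ have larger $\rho$ and larger $r$. They
therefore extend at least as far in $J$, and those with $\xi\leq0$ never
end. All rays extend to $J\to0$, as the next estimate shows. Thus the
sections of constant $J$ are intervals containing $m=0$, and Eq.(\ref{P})
applies.

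\medskip\noindent\textbf{Late times, $J\leq1$.}
Put $n_0=\min(n,1)$, $s=3n_0/4$ and $\beta=n_0/2$. Below, $C$ and $c$ are
positive constants that depend only on $n,d,M$. We have $J=e^{-\tau}$ and
$|m|\leq\delta^2J$, and $|r-1|\leq4\delta$ at $J=1$. While $r$ is close to
one, the damping coefficient in Eq.(\ref{req}) exceeds $7n/8>s$. Variation
of constants then keeps $r$ close to one and gives
$|r-1|\leq C\delta J^s$. Using Eq.(\ref{law}) and
$DF=F_{,\rho}F+F_{,m}m$, we obtain
\begin{equation}\label{est}
|r-1|+|F|+|Dh|+|D^2h|\leq C\delta J^s .
\end{equation}

If $n>1$, Eq.(\ref{w}) and the negative initial value give
$w\leq\sup B/\inf A\leq n/(2n-2)+C\delta$. For small $\delta$ this is less
than $M^{-2}$ by a fixed amount. If $n<1$, Eq.(\ref{est}) shows that
$Y=\exp\int_0^\tau A\,\dd\tau'$ lies between $\frac12J^{1-n}$ and
$2J^{1-n}$. Then
\begin{equation*}
wY=w(0)+\int_0^\tau BY\dd\tau'\leq-\frac2\delta+C\leq-2 ,
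\end{equation*}
so that $-w\geq J^{n-1}$. In both cases,
\begin{equation}\label{gap}
M^{-2}-w\geq cJ^{n_0-1}.
\end{equation}

Choose $g=g_0$ with $g_0'=\delta(1+J^\beta)$. Then
\begin{equation*}
JP_{,J}=Jg_0'+D\Pi-mh\geq\delta J-C\delta^2J>0,\qquad
|E|\leq C\delta J .
\end{equation*}
Equations (\ref{Bcomp}), (\ref{est}) and (\ref{gap}) give
$\mathcal B(\partial_m,\partial_m)>0$ and
\begin{equation*}
\mathcal B(D,D)-\frac{\mathcal B(\partial_m,D)^2}
{\mathcal B(\partial_m,\partial_m)}
\geq K\beta\delta J^{1+\beta}-C\delta^3J^{1+s}-C\delta^2J^{2s+1-n_0}.
\end{equation*}
Since $s>\beta$ and $2s+1-n_0=1+\beta$, the right side is positive for
small $\delta$. Hence $\eta>0$ and the model is stable for all
$0<J\leq1$.

At $J=1$ the function $P$ itself is strictly convex. Indeed, its Hessian
in the same basis has the entries $-hw/(2\rho)\geq c/\delta$,
$Dh=O(\delta)$ and $\beta\delta+O(\delta^3)$. We now fix $\delta$. By
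compactness there is $\delta_1>0$ such that $g_0+\Pi$ is strictly convex
and has a positive $J$-derivative for $1\leq J\leq1+\delta_1$.

\medskip\noindent\textbf{Early times, $J\geq1$.}
Here $\Pi_{,mm}>0$ by Eq.(\ref{wneg}). It is therefore enough to have
\begin{equation}\label{suff}
g'+\Pi_{,J}>0,\quad g''+\Sigma>0,\quad\text{where}\quad
\Sigma=\Pi_{,JJ}-\frac{\Pi_{,mJ}^2}{\Pi_{,mm}} .
\end{equation}
We show that $\Pi_{,J}$ and $\Sigma$ are bounded on each range
$1\leq J\leq J_2$, although $F$ diverges at $r=0$.

In the space $(\rho,m,J)$, the graph of $\rho$ is swept out by the orbits
of the polynomial vector field
\begin{equation*}
\Xi=rD=\left(\tfrac n2(\rho r-1),\;rm,\;rJ\right),\quad r=\rho-m .
\end{equation*}
We start these orbits on the segment (\ref{data}) and stop them at $r=0$
or $J=J_2$. Along them $\rho$ and $m$ are bounded. So is the orbit
parameter $\varsigma$, because
$\frac n2\varsigma=\frac n2\int\rho\,\dd\ln J-\Delta\rho$. The plane $r=0$
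is met transversally, since $\Xi r=-n/2$ there. The orbits therefore fill
a compact piece of a smooth immersed surface, boundary included. On this
piece $\rho>0$.

Let $(N_1,N_2,N_3)\neq0$ be the normal covector, transported along the
orbits by the adjoint linearized equation. For $r>0$ we have
$w=-N_2/N_1$, so $N_2\neq0$. At $r=0$, orthogonality to $\Xi$ gives
$N_1=0$. If $N_2$ vanished there too, the transport equation would give
\begin{equation*}
\frac{\dd N_1}{\dd\varsigma}=-JN_3,\quad
\frac{\dd N_2}{\dd\varsigma}=JN_3\neq0 .
\end{equation*}
This would imply $w\to1$, contradicting Eq.(\ref{wneg}). Thus $N_2\neq0$
on the whole compact piece. The surface is then a graph
$m=\tilde m(\rho,J)$ whose first and second derivatives are bounded.

Regard $h$ as a function of $\rho$, and consider the Legendre transform
\begin{equation*}
\Psi(\rho,J)=\Pi-mh=-\int_{\rho(0,J)}^{\rho}\tilde m(\rho',J)\,
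\frac{\dd h}{\dd\rho'}\,\dd\rho' .
\end{equation*}
From $\dd\Psi=-m\,\dd h+\Pi_{,J}\dd J$ we find $\Psi_{,J}=\Pi_{,J}$ and
$\Psi_{,JJ}=\Sigma$, where $\Psi$ is differentiated at fixed $\rho$. The
integral formula shows that both are bounded, as claimed.

Finally, put $g=g_0+g_1$. We take $g_1$ smooth and zero for $J\leq1$, with
$g_1',g_1''\geq0$. For $J\geq1+\delta_1$ we require both derivatives to
exceed the locally finite bounds just found. Then Eq.(\ref{suff}) holds
for all $J\geq1$. The function $\Phi$ defined by Eq.(\ref{P}) on
$|\xi|<m_1$ has all the properties stated in \textbf{(i)}.

\subsection{Other Holographic Models}

Sections \textbf{3.1} and \textbf{3.2} do not use the form of $F$.
Consider any smooth law $D\rho=F(\rho,m)$. Examples are the Ricci,
Granda-Oliveros, Barrow and Tsallis models with a local cutoff, wherever
they can be solved for $\dot H$. Take a family of solutions
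$\rho=\varrho(m,\rho_i)>0$ on $0<m_f\leq m\leq m_i$, whose initial
densities $\rho_i$ fill a compact interval. The linearized equation gives
$\varrho_{,\rho_i}>0$. Setting $J=m(1+\delta\rho_i)$ yields a solution of
Eq.(\ref{pde}) with
\begin{equation*}
w=\varrho_{,m}-\frac{1+\delta\rho_i}{\delta m}\,\varrho_{,\rho_i}<0
\end{equation*}
for small $\delta$. The domain is compact and its sections of constant $J$
are intervals. We extend $h$ smoothly outside it and use Eq.(\ref{P}).
Then $g=\Lambda(J+J^2)$ satisfies Eq.(\ref{suff}) for a large constant
$\Lambda$. Thus \textit{one stable action reproduces the whole family over
the given finite range, for any $M$, including $M=1$}.

For the original Granda-Oliveros density
$\rho_\Lambda=\frac12d(d-1)(\mu H^2+\lambda\dot H)$, there is an action in
closed form that is valid for all times. The solutions of this model are
\begin{equation*}
\rho=\Gamma m+ba^{-dl},\quad \Gamma=\frac{1}{1-\mu+d\lambda/2},\quad
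l=\frac{2(\mu-1)}{d\lambda}.
\end{equation*}
Assume $\Gamma>0$, put $I=-J>0$, and take
\begin{equation}\label{closed}
\Phi=\frac{\Gamma}{2q}(P-g)^2-\frac{I^l}{\Gamma},\quad
g=-\frac{y\sqrt{2q}}{\Gamma}I^{l/2},\quad P>g ,
\end{equation}
with a constant $y$. Equation (\ref{bg}) gives $\rho=\Gamma m+I^l$, which
is precisely the set of solutions with $b>0$.

If $l<0$, we take $y=0$. Then $\eta>0$, and $U$ is strictly convex
whenever $\Gamma M^2<1$. If $0<l<2/3$, we assume
$\Gamma M^2<(2-3l)^2/(2-l)^2$ and take $y=(1-l/2)(1-\Gamma M^2)/l$, which
exceeds one. Now $U_{PP}=(M^{-2}-\Gamma)/q>0$, and
$K\geq\sqrt{2/q}\,I^{l/2}$ for $m\geq0$. It follows that
$\eta\geq(y-1)lI^{l-1}/\Gamma>0$ and
\begin{equation*}
U_{II}-\frac{U_{PI}^2}{U_{PP}}\geq\frac{lI^{l-2}}{\Gamma}
\left[y\left(1-\frac l2\right)-(1-l)
-\frac{ly^2}{2(1-\Gamma M^2)}\right].
\end{equation*}
The bracket equals $(1-l/2)^2(1-\Gamma M^2)/(2l)-(1-l)$, which is positive
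by the assumption on $M$. For $d=3$, these two cases cover the whole
accelerating range $l<2/3$, apart from the cosmological constant $l=0$.

\section{Summary}

We have studied MHDE with the Granda-Oliveros cutoff and dust in the flat
KK universe and in its $d$-dimensional analogue. Our aim was to obtain the
holographic law from one action, without fitting a potential to each
history. The findings are listed below for $d=4$.
\begin{itemize}
\item All histories approach de Sitter expansion. For $\mu\neq2\lambda$,
each history with dust has a phantom epoch. The quintessence, tachyon,
K-essence and dilaton reconstructions of \cite{14} therefore have no
stable extension to complete histories with dust.
\item One action of the form (\ref{action}) has only MHDE histories as its
flat cosmological solutions. They include the solution of \cite{14} and all
histories whose dust density exceeds a prescribed, arbitrarily small value
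at some time. The estimate (\ref{energy}) holds throughout, including the
phantom epochs and the early epoch in which $\upsilon_s^2<0$.
\item Such a stable action exists for every $M$ if $\mu<\lambda$, and for
$M^2<2-2\lambda/\mu$ if $\mu>\lambda$. Within the class (\ref{action}),
none exists above this bound or for $\mu=\lambda$. We have not treated
equality in the bound. For the values $\mu=0.7$ and
$\lambda=0.4,~0.5,~0.6$ used in \cite{14}, the thresholds for $M^2$ are
$6/7,~4/7$ and $2/7$.
\item The method applies to every smooth law $D\rho=F(\rho,m)$ over a
finite range of redshifts and initial data. For standard Granda-Oliveros
HDE it gives the explicit action (\ref{closed}) for all times.
\item The equivalence concerns flat backgrounds whose only matter is dust,
and the action has a preferred foliation with the dispersion relation
(\ref{disp}). Stability here means positive short-wavelength energy and
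growth bounded uniformly in $k$. We have not shown that this growth is
slow, nor have we compared the model with observations.
\end{itemize}

\end{document}
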